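\documentclass[12pt, letterpaper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand\AAA{\mathcal{A}}
\newcommand\BB{\mathcal{B}}
\newcommand\DD{\mathcal{D}}
\newcommand\EE{\mathcal{E}}
\newcommand\PP{\mathcal{P}}
\newcommand\WW{\mathcal{W}}
\newcommand\ZFC{\mathrm{ZFC}}
\newcommand\sa{\mathrm{sa}}
\newcommand\Irrmm{\mathrm{Irr}_{\mathrm{mm}}}
\newcommand\bb{\mathfrak{b}_{\omega_1}}
\newcommand\dd{\mathfrak{d}_{\omega_1}}
\newcommand\rr{\mathfrak{r}_{\omega_1}}
\newcommand\sym{\mathbin{\Delta}}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1.}}%
{\hfill$\Box$\medskip}

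\begin{document}

\title{Maximal Irredundant Sets and Stationary Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, in $\ZFC$, that there is an atomic boolean algebra
of pi-weight $\aleph_1$ in which every maximal irredundant set has size
$2^{\aleph_1}$. This simplifies a construction of Kunen and removes its
set-theoretic hypothesis.
\end{abstract}

\section{Introduction}

First we fix our terminology, which agrees with that of Kunen \cite{Kunen}.
For general background, see Koppelberg \cite{Kop} and Jech \cite{Jech}.

\begin{notation}
In a boolean algebra $\BB$, complement and symmetric difference are written
$b'$ and $a \sym b$. We write $\sa(\EE)$ for the sub-algebra that a set
$\EE \subseteq \BB$ generates. A subset of $\BB$ is \emph{dense} iff it has
a non-zero member below each non-zero element of $\BB$, and the
\emph{pi-weight} $\pi(\BB)$ is the smallest cardinality of such a subset.
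\end{notation}

\begin{definition}
A set $\EE \subseteq \BB$ is \emph{irredundant} iff no $e \in \EE$ belongs to
$\sa(\EE \setminus \{e\})$. Maximal irredundant sets exist by Zorn's Lemma,
and $\Irrmm(\BB)$ denotes the smallest of their cardinalities.
\end{definition}

We use maximality only through the next lemma. It is the computation behind
McKenzie's density theorem (\cite{Kop}, Proposition 4.23), carried out on
both sides of $c$.

\begin{lemma}
\label{lemma-pq}
Let $\EE$ be a maximal irredundant subset of $\BB$, and let
$c \in \BB \setminus \sa(\EE)$. Then there are $e \in \EE$ and
$p, q \in \sa(\EE)$ such that
\[
p \le c, \qquad q \le c', \qquad
p \vee q \in \sa(\EE \setminus \{e\}), \qquad
p \notin \sa(\EE \setminus \{e\}).
\]
\end{lemma}
\begin{proof}
Some member of $\EE \cup \{c\}$ is generated by the others, and it is not $c$.
So there are $e \in \EE$ and $u, w \in \DD := \sa(\EE \setminus \{e\})$ with
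$e = (u \wedge c) \vee (w \wedge c')$. Put $p = e \sym w$ and $q = e \sym u$.
Then $p \le c$ and $q \le c'$, so
$p \vee q = p \sym q = u \sym w \in \DD$.
Finally, $p \notin \DD$, since $p \sym w = e \notin \DD$.
\end{proof}

In particular $p \ne 0$, which gives:

\begin{corollary}[McKenzie]
\label{cor-dense}
A maximal irredundant subset of $\BB$ generates a dense sub-algebra.
This sub-algebra therefore contains every atom of $\BB$.
\end{corollary}

Hence $\pi(\BB) \le \Irrmm(\BB) \le |\BB| \le 2^{\pi(\BB)}$ for infinite $\BB$.
Problem 1 of Monk \cite{Monk} concerns the first inequality:

\begin{question}
Is there an infinite $\BB$ with $\pi(\BB) < \Irrmm(\BB)$?
\end{question}

Kunen (\cite{Kunen}, Theorem 1.14) obtained an atomic example of pi-weight
$\aleph_1$ from $2^{\aleph_1} = \aleph_2$, and left open whether an extra
hypothesis is needed. None is, and the gap can be as wide as possible:

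\begin{theorem}
\label{thm-main}
There is an atomic boolean algebra $\BB$ with $\pi(\BB) = \aleph_1$ and
$\Irrmm(\BB) = 2^{\aleph_1}$.
\end{theorem}

The same argument yields Theorem \ref{thm-sizes}, which includes the sharper
form of Kunen's result (\cite{Kunen}, Theorem 3.10).

The plan of the construction is Kunen's: adjoin to the finite subsets of
$\omega_1$ an independent family whose members are unions of intervals of
clubs. We change both of its main steps. To analyze a maximal irredundant
set, he uses a chain of elementary submodels and the bounding number of
$\omega_1$; in Section \ref{sec-atoms} we use a graph of finite degree.
To obtain the independent family, he uses a transfinite recursion that depends
on the reaping number of $\omega_1$; in Section \ref{sec-indep} we define the
family outright from a partition of $\omega_1$ into stationary sets.
Section \ref{sec-algebra} combines the two steps.
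No result of \cite{Kunen} is assumed.

\section{Remarks on Separating Atoms}
\label{sec-atoms}

Let $\AAA$ be the algebra of finite and cofinite subsets of $\omega_1$.
Throughout this section, $\BB$ is an algebra of sets with
$\AAA \subseteq \BB \subseteq \PP(\omega_1)$, and $\EE$ is a maximal
irredundant subset of $\BB$. The atoms of $\BB$ are the singletons, so $\BB$
is atomic, $\pi(\BB) = \aleph_1$, and every singleton is in $\sa(\EE)$ by
Corollary \ref{cor-dense}.

\begin{definition}
A set $c \subseteq \omega_1$ \emph{splits} $b$ iff $b \cap c$ and
$b \setminus c$ are both non-empty. It \emph{separates} $\alpha$ and $\beta$
iff it splits $\{\alpha, \beta\}$. Distinct $\alpha, \beta < \omega_1$ are
\emph{neighbors} \textup(for $\EE$\textup) iff at most one member of $\EE$
separates them.
\end{definition}

Describing irredundance by pairs of points is a familiar device; see
Heindorf \cite{Hein}. Note that the sets which fail to separate two given
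points form an algebra. So if a member of $\sa(\WW)$ separates the points,
then a member of $\WW$ does.

\begin{lemma}
\label{lemma-finite}
Each $\alpha < \omega_1$ has only finitely many neighbors.
\end{lemma}
\begin{proof}
Choose a finite $\WW \subseteq \EE$ with $\{\alpha\} \in \sa(\WW)$. Each
neighbor $\beta$ is separated from $\alpha$ by some $e_\beta \in \WW$, and by
no other member of $\EE$. If two neighbors $\beta,\gamma$ have
$e_\beta = e_\gamma$, then no member of $\EE$ separates $\beta$ and $\gamma$,
so $\beta = \gamma$ because $\{\beta\} \in \sa(\EE)$. Thus $\alpha$ has at
most $|\WW|$ neighbors.
\end{proof}

\begin{lemma}
\label{lemma-edge}
If $c \in \BB$ splits every infinite member of $\sa(\EE)$, then $c$ separates
some pair of neighbors.
\end{lemma}
\begin{proof}
One of $c, c'$ is infinite and $c$ splits neither, so $c \notin \sa(\EE)$.
Take $e, p, q$ from Lemma \ref{lemma-pq}, and let
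$\DD = \sa(\EE \setminus \{e\})$. Since $c$ splits neither $p$ nor $q$, both
are finite.

As $p \subseteq c$ and $q \subseteq c'$, it is enough to find neighbors
$\alpha \in p$ and $\beta \in q$. If there are none, then each such pair is
separated by a member of $\EE \setminus \{e\}$, so there is a
$d_{\alpha\beta} \in \DD$ containing $\alpha$ but not $\beta$. But then
\[
p \;=\; (p \cup q) \cap \bigcup_{\alpha \in p}\, \bigcap_{\beta \in q}
d_{\alpha\beta} \;\in\; \DD ,
\]
contrary to the choice of $p$.
\end{proof}

These two lemmas take the place of Lemma 4.3 of \cite{Kunen}. The finiteness
of $p \cup q$ and the finite set $\WW$ also figure in Kunen's proof of
that lemma.

\section{Some Independent Sets}
\label{sec-indep}

By a \emph{club} we mean a closed unbounded subset of $\omega_1$ that
contains $0$. For a club $C$, the \emph{$C$--blocks} are the intervals
$[\gamma, \delta)$, where $\gamma < \delta$ are consecutive elements of $C$.
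They partition $\omega_1$, and each element of $C$ is the first point
of its block.

\begin{definition}
Write $b^0 = b$ and $b^1 = b'$. Given sets $J_i \subseteq \omega_1$ for
$i \in I$, a \emph{cell} of $\langle J_i : i \in I \rangle$ is a set
$\bigcap_{i \in F} J_i^{\epsilon(i)}$, where $F \subseteq I$ is finite and
$\epsilon : F \to 2$. The empty intersection is $\omega_1$.
\end{definition}

We quote two classical $\ZFC$ theorems (see \cite{Jech}, Chapters 7 and 8).
By Hausdorff \cite{Hau}, there is a sequence
$\langle H_i : i < 2^{\aleph_1} \rangle$ of subsets of $\omega_1$ all of whose
cells are non-empty. By Ulam \cite{Ulam}, $\omega_1$ has a partition into
stationary sets $T_\xi$, for $\xi < \omega_1$.

Together they give, in a standard way, a family that is independent modulo the
non-stationary ideal. Our observation is that each member of such a family can
be rounded off to a union of blocks of any club we like, since this does not
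alter it on the club.

\begin{lemma}
\label{lemma-indep}
Let $\lambda \le 2^{\aleph_1}$, and let $C_i$, for $i < \lambda$, be any clubs.
Then there are sets $J_i$ such that each $J_i$ is a union of $C_i$--blocks and
every cell of $\langle J_i : i < \lambda \rangle$ is uncountable.
\end{lemma}
\begin{proof}
Let $J_i$ be the union of the $C_i$--blocks whose first point lies in
$\bigcup_{\xi \in H_i} T_\xi$. Thus, for $\delta \in T_\xi \cap C_i$, we have
$\delta \in J_i$ iff $\xi \in H_i$. Given a finite $F \subseteq \lambda$ and
$\epsilon : F \to 2$, choose $\xi \in \bigcap_{i \in F} H_i^{\epsilon(i)}$.
Then $\bigcap_{i \in F} J_i^{\epsilon(i)}$ includes the stationary set
$T_\xi \cap \bigcap_{i \in F} C_i$.
\end{proof}

The rest of this section serves only to state Kunen's sharper result and to
control $|\BB|$. As in \cite{Kunen}, an algebra $\BB$ with
$\AAA \subseteq \BB \subseteq \PP(\omega_1)$ is called \emph{dichotomous} iff
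none of its members is countably infinite. Order the functions
$\omega_1 \to \omega_1$ by domination on a final segment. Then $\bb$ and $\dd$
are the least sizes of an unbounded family and of a cofinal family, and
$\aleph_1 < \bb \le \dd \le 2^{\aleph_1}$.

\begin{theorem}
\label{thm-sizes}
For each cardinal $\lambda$ with $\dd \le \lambda \le 2^{\aleph_1}$, there is a
dichotomous $\BB$ with $\Irrmm(\BB) = |\BB| = \lambda$.
\end{theorem}

Theorem 3.10 of \cite{Kunen} gives a dichotomous $\BB$ with $|\BB| = \dd$ and
$\Irrmm(\BB) \ge \bb$, provided that $\dd$ is at most the reaping number $\rr$.
So it follows from the case $\lambda = \dd$. By Lemma 3.11 of \cite{Kunen}, no
$\lambda$ with $\aleph_1 < \lambda < \dd$ can occur in Theorem \ref{thm-sizes}.
As for Kunen's hypothesis, Raghavan and Shelah \cite{RS} proved its analogue
at regular cardinals $\kappa \ge \beth_\omega$, and Fischer and Soukup
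\cite{FS} proved $\dd \le \rr$ when $\rr < \aleph_{\omega_1}$. Both papers also
work with unions of blocks selected by their first points. Our proof neither
uses nor decides the inequality $\dd \le \rr$.

Call a family of clubs a \emph{base} iff every club includes one of its
members. The following is well known.

\begin{lemma}
\label{lemma-base}
There is a base of size at most $\dd$.
\end{lemma}
\begin{proof}
For $f$ in a fixed cofinal family of size $\dd$ and $\eta < \omega_1$, let
$D_{f,\eta}$ be the club consisting of $0$ and all $\delta > \eta$ that are
closed under $f$. Given a club $C$, choose $f$ and $\eta$ so that
$C \cap (\alpha, f(\alpha)] \ne \emptyset$ for all $\alpha \ge \eta$. Then each
non-zero $\delta \in D_{f,\eta}$ is a limit point of $C$, so
$D_{f,\eta} \subseteq C$.
\end{proof}

\section{An Algebra with Generators for Every Club}
\label{sec-algebra}

We now assign $\lambda$ generators to each club in a base. A set $\EE$ of size
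less than $\lambda$ must leave one of them unused, whichever club its
neighbor relation calls for.

\begin{lemma}
\label{lemma-algebra}
Suppose that $\aleph_1 < \lambda \le 2^{\aleph_1}$ and that there is a base of
size at most $\lambda$. Then there is a dichotomous $\BB$ with
$\Irrmm(\BB) = |\BB| = \lambda$.
\end{lemma}
\begin{proof}
List the base as $\langle C_i : i < \lambda \rangle$, repeating each member
$\lambda$ times, and take the sets $J_i$ from Lemma \ref{lemma-indep}. For
$I \subseteq \lambda$, let $\BB_I = \sa(\AAA \cup \{J_i : i \in I\})$.
Put $\BB = \BB_\lambda$, so $|\BB| \le \lambda$.

Modulo a finite set, each $b \in \BB_I$ is a finite union of cells of
$\langle J_i : i \in I \rangle$. If $b$ is infinite, it therefore contains all
but finitely many points of some such cell $z$. Now $z$ is uncountable, so
$\BB$ is dichotomous. Moreover, for $i \in \lambda \setminus I$, both
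$z \cap J_i$ and $z \setminus J_i$ are cells of the whole sequence, and so are
uncountable. Hence
\[
\text{if $i \in \lambda \setminus I$, then $J_i$ splits every infinite member
of $\BB_I$.}
\tag{$\ast$}
\]

Suppose that $\EE$ is a maximal irredundant subset of $\BB$ with
$|\EE| < \lambda$. Each member of $\EE$ involves only finitely many $J_i$, so
$\sa(\EE) \subseteq \BB_I$ for some $I$ with $|I| < \lambda$.
By Lemma \ref{lemma-finite},
\[
C = \{\delta < \omega_1 : \text{all neighbors of all } \alpha < \delta
\text{ are below } \delta\}
\]
is a club. There are $\lambda$ indices $i$ with $C_i \subseteq C$; choose one
outside $I$. By $(\ast)$ and Lemma \ref{lemma-edge}, $J_i$ separates two
neighbors $\alpha < \beta$. They then lie in different $C_i$--blocks, so
$\alpha < \delta \le \beta$ for some $\delta \in C_i$. This contradicts
$\delta \in C$.

Therefore $\lambda \le \Irrmm(\BB) \le |\BB| \le \lambda$.
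\end{proof}

\begin{proofof}{Theorems \ref{thm-main} and \ref{thm-sizes}}
For Theorem \ref{thm-main}, use Lemma \ref{lemma-algebra} with
$\lambda = 2^{\aleph_1}$ and the base of all clubs; the resulting algebra is
atomic, with $\aleph_1$ atoms. For Theorem \ref{thm-sizes}, use instead the
base from Lemma \ref{lemma-base}.
\end{proofof}

\end{document}
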